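\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.75cm,bottom=2.75cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short construction of the IMCF in the Heisenberg group]{A short construction of the weak inverse mean curvature flow in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pisante and Vecchi on proper, globally Lipschitz weak solutions of the inverse mean curvature flow in the Heisenberg group $(\He^n,d_\eps)$, $0\le\eps\le1$. The growth estimates follow from two explicit barriers, and the Lipschitz estimate from one identity for the linearized equation. No Harnack inequality, Sobolev inequality or curvature computation is needed, and all the constants are explicit. The error term in the upper growth estimate is of order $\eps^2$. We show that this is optimal, so the order $\eps^4$ in the original statement has to be corrected.
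\end{abstract}
\maketitle

\section{Introduction}

Let $\He^n$ be the Heisenberg group, $Q=2n+2$ its homogeneous dimension, $\|\cdot\|$ the Kor\'anyi norm and $B_r(g_0)$ the corresponding open balls. We denote by $d_\eps$ the standard left-invariant distances, which are Riemannian for $0<\eps\le1$ and sub-Riemannian for $\eps=0$ (see Section \ref{sec:prelim}). In the whole paper $\Omega\subset\He^n$ is an open set with $C^2$ boundary, and its complement $\Omega^c$ is bounded and nonempty. We assume the \emph{exterior uniform gauge-ball condition} with parameter $R_0>0$:
\begin{equation}\label{HP}
\text{every } g\in\partial\Omega \text{ lies on the boundary of a ball } B_{R_0}(g_0)\subset\Omega^c. \tag{$\mathbf{HP_\Omega}$}
\end{equation}

In level set form, the inverse mean curvature flow (IMCF) starting from $\partial\Omega$ is the problem
\begin{equation}\label{IMCF}
{\rm div}_\eps\left(\frac{\nabla_\eps u}{|\nabla_\eps u|}\right)=|\nabla_\eps u|\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
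\end{equation}
Solutions are understood in the sense of Huisken and Ilmanen \cite{HI}. All integrals are taken with respect to Lebesgue measure.

\begin{definition}\label{def:weak}
A locally $d_\eps$-Lipschitz function $u:\overline\Omega\to\R$ vanishing on $\partial\Omega$ is a weak solution of \eqref{IMCF} if
\begin{equation}\label{minimality}
\int_K|\nabla_\eps u|+u|\nabla_\eps u|\le\int_K|\nabla_\eps w|+w|\nabla_\eps u|
\end{equation}
whenever $K\subset\Omega$ is compact and $w$ is a locally $d_\eps$-Lipschitz function with $w=u$ in $\Omega\setminus K$. It is proper if $u(g)\to+\infty$ as $\|g\|\to\infty$.
\end{definition}

Pisante and Vecchi \cite{PV} constructed such solutions by the method of Moser \cite{Moser}. One approximates \eqref{IMCF} by
\begin{equation}\label{pIMCF}
{\rm div}_\eps\left(|\nabla_\eps u|^{p-2}\nabla_\eps u\right)=|\nabla_\eps u|^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega ,
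\end{equation}
which says that $v=e^{-u/(p-1)}$ is $p$-harmonic and equals $1$ on $\partial\Omega$. The difficulty is to estimate $u$ uniformly as $p\to1$ and $\eps\to0$. Our first statement collects the estimates that are needed. Here $T=\partial_t$ is the vertical vector field, and
\begin{equation}\label{constants}
M:=\left(\frac{Q}{R_0^2}+\frac{8}{R_0^4}\right)\sqrt{R_0^2+8},\qquad C:=\sqrt{2M^2+4Q}.
\end{equation}

\begin{theorem}\label{thm:p}
For $1<p\le2$ and $0<\eps\le1$, problem \eqref{pIMCF} has a nonnegative weak solution $u^\eps_p\in C^1(\overline\Omega)$ such that
\begin{equation}\label{gradient}
|\nabla_\eps u^\eps_p|^2+(Tu^\eps_p)^2\le C^2\quad\text{in }\overline\Omega .
\end{equation}
Moreover, whenever $B_{R_*}(g_0)\subset\Omega^c\subset\overline{B_{\bar R}(g_0)}$ with $R_*>0$, for all $g\in\overline\Omega$ we have
\begin{equation}\label{growth-p}
(Q-p)\log\frac{\|g_0^{-1}*g\|}{\sqrt{\bar R^2+12\eps^2}}\le u^\eps_p(g)\le(Q-p)\log\frac{\|g_0^{-1}*g\|}{R_*}+\frac{4\eps^2}{R_*^2}.
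\end{equation}
\end{theorem}

Letting $p\to1$ we obtain the main result.

\begin{theorem}\label{thm:main}
For every $\eps\in[0,1]$ there is a function $u^\eps:\He^n\to[0,\infty)$ which vanishes on $\Omega^c$, is a proper weak solution of \eqref{IMCF}, and is $C$-Lipschitz with respect to $d_1$, hence also with respect to $d_\eps$. The constant $C$ is the one in \eqref{constants}, so it depends only on $R_0$ and $Q$.

Moreover, whenever $B_{R_*}(g_0)\subset\Omega^c\subset\overline{B_{\bar R}(g_0)}$ with $R_*>0$, for all $g\in\overline\Omega$ we have
\begin{equation}\label{growth}
(Q-1)\log\frac{\|g_0^{-1}*g\|}{\sqrt{\bar R^2+12\eps^2}}\le u^\eps(g)\le(Q-1)\log\frac{\|g_0^{-1}*g\|}{R_*}+\frac{4\eps^2}{R_*^2}.
\end{equation}
Consequently, for $s\ge0$ the points $g$ of the level set $\Sigma^\eps_s=\{g\in\overline\Omega:u^\eps(g)=s\}$ satisfy
\begin{equation}\label{trapping}
R_*\exp\left(\frac{s-4\eps^2/R_*^2}{Q-1}\right)\le\|g_0^{-1}*g\|\le\sqrt{\bar R^2+12\eps^2}\,\exp\left(\frac{s}{Q-1}\right).
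\end{equation}
\end{theorem}

Let us compare this with \cite[Theorem 1.4]{PV} (we refer to the arXiv version), where $R_*<2<\bar R$. The lower bound there is $(Q-1)\log(\|g_0^{-1}*g\|/\bar R)-\log C_0$, with $C_0$ depending on $Q$, $R_0$, $R_*$, $\bar R$ and $\partial\Omega$. Since $\sqrt{\bar R^2+12}<2\bar R$, Theorem \ref{thm:main} gives it with $C_0=2^{Q-1}$.

The only assertion of that theorem not contained in ours is the power of $\eps$ in the upper bound, and in the inner radius derived from it. In place of $4\eps^2/R_*^2$, the statement in \cite{PV} has $\eps^4\log\widehat C$ with $\widehat C$ independent of $\eps$. In that form the bound is false, already for the complement of a gauge ball.

\begin{proposition}\label{prop:sharp}
Let $\Omega=\He^n\setminus\overline{B_1(0)}$. There are $\bar g\in\Omega$ and $c_0,\eps_0>0$ such that, for $0<\eps<\eps_0$, every proper weak solution $u$ of \eqref{IMCF} satisfies
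\[
u(\bar g)\ge(Q-1)\log\|\bar g\|+c_0\eps^2 .
\]
\end{proposition}

The power $\eps^4$ comes from the estimate of the term $(II)$ in the proof of \cite[Proposition 3.3]{PV}, where the factor $\eps^2$ in front of a negative quantity is replaced by $\eps^4$. The slip does not affect existence. Also, the bound with $\eps^4$ does hold if $R_*$ is replaced by any smaller radius $R$, with $\widehat C$ depending on $R$ as well. This follows from \eqref{growth}, because $4\eps^2/R_*^2\le\ell+4\eps^4/(\ell R_*^4)$ for $\ell=(Q-1)\log(R_*/R)$.

The proof is shorter than the one in \cite{PV} for two reasons. The first concerns properness. No power of the Kor\'anyi norm is a suitable barrier when $\eps>0$, see \cite[Remark 3.4]{PV}. For this reason the lower bound is obtained there from a weak-$L^\sigma$ estimate and Moser iteration with uniform constants. We observe that it suffices to replace $|z|^2$ by $|z|^2+12\eps^2$ in the norm. The function
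\[
\frac{Q-p}{4}\log\left((|z|^2+12\eps^2)^2+16t^2\right)
\]
is a subsolution of the equation in \eqref{pIMCF} and has exactly the right growth. A second barrier comes from the same computation. It gives both the upper bound and the boundary gradient estimate.

The second reason is that we estimate the gradient of $u$ instead of that of $v$. Right-invariant derivatives of $u$ solve the linearized equation, and $\nabla_\eps u$ differs from the right-invariant gradient by a linear function times $Tu$. This gives the required Bochner identity by the product rule. One application of the Cauchy--Schwarz inequality then replaces the refined Kato inequality. Infinity is handled by subtracting $\delta u$ from the function to be maximized. So we do not need the decay of the gradient, which in \cite{PV} rests on Harnack and $L^p$--$L^\infty$ estimates uniform in $\eps$.

Several ingredients are not new. The overall scheme is that of \cite{Moser,PV}. From \cite{PV} we also take the idea of bounding the vertical derivative first and then adding its square to that of the gradient (compare \cite{BG}), and the use of the orthogonality between the gradient and its symplectic rotation. Applying the maximum principle to the logarithmic gradient is the method of Cheng and Yau, used for \eqref{pIMCF} in \cite{Moser,KN}. Right-invariant derivatives are a known tool for left-invariant equations, see \cite{CC,BuFG,BFF}. The shifted gauge appears in the Sobolev extremals of Jerison and Lee \cite{JL}, and its level sets in the explicit horizontal mean curvature flow of \cite{FLM}. Our passage to the limit produces a calibration, as in \cite{MS} and \cite[Section 2.4]{Xu}.

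For a fixed $\eps>0$, the existence theorem \cite[Theorem 3.1]{HI} could be applied to our subsolution with $p=1$, but its gradient bound depends on the Ricci curvature and degenerates as $\eps\to0$. General properness criteria on Riemannian manifolds can be found in \cite{BMRSX}. Locally Lipschitz solutions for $n=1$ and $\eps=0$ are studied by a different method in \cite{CZ}. None of these results is used here.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and states the two classical facts on $p$-harmonic functions on which the proof relies. Section \ref{sec:barriers} contains the barriers, which are used in Section \ref{sec:potentials} to construct and control $u^\eps_p$. Section \ref{sec:gradient} gives the interior gradient estimate. Theorems \ref{thm:p} and \ref{thm:main} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:proofs}.

\section{Notation and preliminary results}\label{sec:prelim}

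We write the points of $\He^n=\R^{2n+1}$ as $g=(z,t)$, with $z=(x,y)\in\R^n\times\R^n$. The group law and the Kor\'anyi norm are
\[
g*g'=\left(z+z',\,t+t'+\tfrac12(x\cdot y'-x'\cdot y)\right),\qquad\|g\|=(|z|^4+16t^2)^{1/4},
\]
and $B_r(g_0)=\{g:\|g_0^{-1}*g\|<r\}$. Let $X_i=\partial_{x_i}-\frac{y_i}2T$ and $Y_i=\partial_{y_i}+\frac{x_i}2T$. For $\eps\in[0,1]$ set
\[
(E_1,\dots,E_{2n+1})=(X_1,\dots,X_n,Y_1,\dots,Y_n,\eps T).
\]
These fields are left-invariant and divergence free. The distance $d_\eps$ is the one for which they are orthonormal (with the last one omitted if $\eps=0$), so that $d_1\le d_\eps$. We identify vector fields with their coefficients in this frame. Thus $\nabla_\eps f=(E_if)_i\in\R^{2n+1}$ and ${\rm div}_\eps\xi=\sum_iE_i\xi_i$, while $|\cdot|$ and $\scal{\cdot}{\cdot}$ are the Euclidean norm and scalar product. When $\eps$ is fixed we write
\[
\nabla f=\nabla_\eps f,\qquad D^2f=(E_iE_kf)_{i,k},\qquad\Delta_pf={\rm div}_\eps(|\nabla f|^{p-2}\nabla f).
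\]

We also regard $z$ as the vector $(x,y,0)$, and we let $J$ be the skew-symmetric matrix with $J(x,y,s)=(-y,x,0)$. The right-invariant fields $\widehat E_k=E_k-(Jz)_kT$ commute with every $E_i$, and so does $T$. Since $[E_i,E_k]=J_{ki}T$, we have
\begin{equation}\label{commutation}
\nabla f=(\widehat E_kf)_k+(Tf)\,Jz,\qquad(D^2f)^{\mathsf T}=D^2f+(Tf)\,J .
\end{equation}

Let $1\le p\le2$ and let $w$ be smooth with $\nabla w\neq0$. We put
\[
\nu=\frac{\nabla w}{|\nabla w|},\qquad P=I-\nu\otimes\nu,\qquad A=I-(2-p)\,\nu\otimes\nu\ge P,\qquad\cM(w)=\tr(AD^2w)-|\nabla w|^2 .
\]
For $p>1$ and $v=e^{-w/(p-1)}$, direct differentiation gives
\begin{equation}\label{substitution}
\Delta_pw-|\nabla w|^p=|\nabla w|^{p-2}\cM(w),\qquad\Delta_pv=-(p-1)^{1-p}e^{-w}\left(\Delta_pw-|\nabla w|^p\right).
\end{equation}
The second identity also holds in the weak sense for all $w\in C^1$. A variation $\phi$ of $w$ changes $\nu$ to first order by $P\nabla\phi/|\nabla w|$. Hence the linearization of $\cM$ at $w$ is
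\begin{equation}\label{linearized}
\cL\phi=\tr(AD^2\phi)+\scal{b}{\nabla\phi},\qquad b=-\frac{2-p}{|\nabla w|}\,P\left(D^2w+(D^2w)^{\mathsf T}\right)\nu-2\nabla w .
\end{equation}
It satisfies
\begin{equation}\label{rules}
\cL w=\cM(w)-|\nabla w|^2,\qquad\cL(\phi\psi)=\phi\,\cL\psi+\psi\,\cL\phi+2\scal{A\nabla\phi}{\nabla\psi}.
\end{equation}

For \emph{fixed} $p>1$ and $\eps>0$, the operator $\Delta_p$ is the $p$-Laplacian of a smooth Riemannian metric. We use the following standard facts, and we never need to know how their constants depend on $p$ or $\eps$.

\smallskip
\noindent\textbf{(P1)} \emph{Comparison.} Let $D$ be open, and let $v_1,v_2\in C(\overline D)\cap W^{1,p}_{\rm loc}(D)$ satisfy $\Delta_pv_1\ge0\ge\Delta_pv_2$ in $D$ and $v_1\le v_2$ on $\partial D$. If $D$ is unbounded, assume also that both functions tend to $0$ at infinity. Then $v_1\le v_2$ in $D$. (Test with $(v_1-v_2-\delta)_+$, which has compact support in $D$ for $\delta>0$.)

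\smallskip
\noindent\textbf{(P2)} \emph{Regularity} \cite{DiB,Tolksdorf,Lieberman}. Let $D$ be open with $C^2$ boundary and let $B\Subset B'$ be balls. Suppose that $v\in W^{1,p}(D\cap B')$ is $p$-harmonic, is constant on $\partial D\cap B'$ (which may be empty), and satisfies $|v|\le N$. Then $\|v\|_{C^{1,\gamma}(\overline D\cap B)}\le N'$, where $\gamma>0$ and $N'$ depend only on $n$, $p$, $\eps$, $D\cap B'$, $B$, $B'$ and $N$. Moreover, by Schauder theory, $v$ is smooth near the interior points where $\nabla v\ne0$.

\section{Two explicit barriers}\label{sec:barriers}

Both barriers are functions of $\rho_c=\left((|z|^2+c)^2+16t^2\right)^{1/2}$ for some $c\ge0$. Note that $\rho_0=\|g\|^2$ and $\rho_0\le\rho_c\le\rho_0+c$.

\begin{proposition}\label{prop:barriers}
Let $1\le p\le2$ and $0<\eps\le1$. In $\He^n\setminus\{0\}$ the functions
\[
w_-=\frac{Q-p}2\log\rho_{12\eps^2},\qquad w_+=\frac{Q-p}2\log\rho_0-\frac{4\eps^2}{\rho_0}
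\]
are smooth, have nonvanishing gradient, and satisfy $\cM(w_-)\ge0\ge\cM(w_+)$.
\end{proposition}

\begin{proof}
Write $\rho=\rho_c$, and define $\theta$ by $|z|^2+c=\rho\cos\theta$ and $4t=\rho\sin\theta$. The vectors
\[
\alpha=\nabla|z|^2=2z,\qquad\beta=\nabla(4t)=2Jz+4\eps\,e_{2n+1}
\]
are orthogonal, with $|\alpha|^2=4|z|^2$ and $|\beta|^2=4|z|^2+16\eps^2$. We have $\nabla\rho=\cos\theta\,\alpha+\sin\theta\,\beta$. Setting $\zeta=-\sin\theta\,\alpha+\cos\theta\,\beta$, we get
\begin{equation}\label{norms}
|\nabla\rho|^2=4|z|^2+16\eps^2\sin^2\theta,\qquad|\zeta|^2=4|z|^2+16\eps^2\cos^2\theta .
\end{equation}
In particular $\nabla\rho\ne0$ away from the origin. Let $\nu$, $P$ and $A$ be those of $\rho$; they are the same for every function of $\rho$ with positive derivative. The pairs $(\nabla\rho,\zeta)$ and $(\alpha,\beta)$ span parallelograms of equal area, so $|P\zeta|\,|\nabla\rho|=|\alpha|\,|\beta|$. Since $|\nabla\rho|\le|\beta|$ and $P\le A\le I$, it follows that
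\begin{equation}\label{zeta}
4|z|^2\le\scal{A\zeta}{\zeta}\le|\zeta|^2 .
\end{equation}

By the chain rule, $D^2\rho=\cos\theta\,D^2|z|^2+\sin\theta\,D^2(4t)+\rho^{-1}\zeta\otimes\zeta$. Here $D^2|z|^2=2(I-e_{2n+1}\otimes e_{2n+1})$, and $D^2(4t)=-2J$ is skew-symmetric. Therefore, with $m:=2n+p\ge3$,
\begin{equation}\label{trace}
S:=\rho\tr(AD^2\rho)=2(|z|^2+c)\left(m-2+(2-p)\nu_{2n+1}^2\right)+\scal{A\zeta}{\zeta}.
\end{equation}
If $w=\phi(\rho)$ and $\kappa:=\rho\phi'(\rho)>0$, then $\rho^2\phi''=\rho\kappa'-\kappa$, and hence
\begin{equation}\label{radial}
\rho^2\cM(w)=\kappa\left[S-(\kappa+p-1)|\nabla\rho|^2\right]+(p-1)\rho\,\kappa'\,|\nabla\rho|^2 .
\end{equation}

For $w_-$ we have $c=12\eps^2$, $\kappa'=0$ and $\kappa+p-1=m/2$. By \eqref{zeta}, \eqref{trace} and $3(m-2)\ge m$,
\[
S\ge2m|z|^2+24(m-2)\eps^2\ge2m|z|^2+8m\eps^2\ge\frac m2|\nabla\rho|^2 .
\]
Thus $\cM(w_-)\ge0$.

For $w_+$ we have $c=0$, $\kappa'<0$ and $\kappa+p-1=m/2+4\eps^2/\rho$. Since $\nu_{2n+1}=4\eps\sin\theta/|\nabla\rho|$ and $4|z|^2\le|\nabla\rho|^2$, we have
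\[
2|z|^2\nu_{2n+1}^2\le8\eps^2\sin^2\theta,\qquad\cos^2\theta\le\cos\theta=\frac{|z|^2}\rho\le\frac{|\nabla\rho|^2}{4\rho}.
\]
So \eqref{norms}--\eqref{trace} give
\[
S\le2m|z|^2+8\eps^2\sin^2\theta+16\eps^2\cos^2\theta\le\left(\frac m2+\frac{4\eps^2}\rho\right)|\nabla\rho|^2 .
\]
Thus $\cM(w_+)\le0$.
\end{proof}

\section{Two-sided control of the $p$-capacitary potentials}\label{sec:potentials}

In this section and in the next one, $p\in(1,2]$ and $\eps\in(0,1]$ are fixed.

\begin{proposition}\label{prop:potential}
Problem \eqref{pIMCF} has a nonnegative weak solution $u\in C^1(\overline\Omega)$, smooth in $\Omega\cap\{\nabla u\ne0\}$, with the following properties.
\begin{enumerate}
\item[(i)] The bounds \eqref{growth-p} hold for all admissible $g_0$, $R_*$, $\bar R$. In particular $u(g)\to\infty$ as $\|g\|\to\infty$.
\item[(ii)] $|\nabla u|^2+(Tu)^2\le M^2$ on $\partial\Omega$.
\item[(iii)] $\sup_\Omega|\nabla u|<\infty$.
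\end{enumerate}
\end{proposition}

\begin{proof}
To each ball $B_r(g_0)\subset\Omega^c$ we associate the function
\[
\overline w(g)=w_+(g_0^{-1}*g)-(Q-p)\log r+\frac{4\eps^2}{r^2},
\]
which vanishes on $\partial B_r(g_0)$ and is nonnegative in $\overline\Omega$. To each ball with $\Omega^c\subset\overline{B_R(g_0)}$ and $g_0\notin\overline\Omega$ we associate
\[
\underline w(g)=w_-(g_0^{-1}*g)-\frac{Q-p}2\log(R^2+12\eps^2),
\]
which is nonpositive on $\partial\Omega$. Balls of both kinds exist, with a common center. By Proposition \ref{prop:barriers}, \eqref{substitution} and left invariance, $e^{-\overline w/(p-1)}$ is $p$-subharmonic and $e^{-\underline w/(p-1)}$ is $p$-superharmonic in $\Omega$. Both functions tend to $0$ at infinity.

For large $j$, let $v_j$ minimize $\int|\nabla v|^p$ in $\Omega\cap B_j(0)$, with boundary values $1$ on $\partial\Omega$ and $0$ on $\partial B_j(0)$. It is $p$-harmonic, and it is continuous up to the boundary by (P2). By (P1),
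\[
0\le v_j\le\min\{1,e^{-\underline w/(p-1)}\}.
\]
By (P2), a subsequence converges in $C^1_{\rm loc}(\overline\Omega)$ to a $p$-harmonic function $v$. The limit equals $1$ on $\partial\Omega$ and obeys the same bounds, so it tends to $0$ at infinity. Now (P1) in $\Omega$ gives $v\ge e^{-\overline w/(p-1)}>0$. Hence $u=(1-p)\log v$ is a nonnegative solution of \eqref{pIMCF} with the stated regularity, and
\begin{equation}\label{sandwich}
\underline w\le u\le\overline w\quad\text{in }\overline\Omega
\end{equation}
for every choice of the two balls. Since $\rho_{12\eps^2}\ge\rho_0$, this proves (i).

To prove (ii), fix $g\in\partial\Omega$ and let $\overline w$ correspond to the ball given by \eqref{HP}. Then $0\le u\le\overline w$ in $\overline\Omega$ and $u(g)=\overline w(g)=0$. For a vector $V$ at $g$ pointing into $\Omega$ this gives $0\le Vu\le V\overline w$. By symmetry and continuity, $|Vu|\le|V\overline w|$ for every vector $V$ at $g$. Write $w_+=\phi(\rho_0)$. On $\{\rho_0=R_0^2\}$ we have
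\[
0<\phi'\le\frac{Q}{2R_0^2}+\frac4{R_0^4},\qquad|\nabla\rho_0|^2+(T\rho_0)^2\le4R_0^2+32,
\]
by \eqref{norms} and $T\rho_0=4\sin\theta$. This yields (ii).

Finally, by (i) the function $u(g)-(Q-p)\log\|g_0^{-1}*g\|$ is bounded on $\overline\Omega$. Hence, for all $g$ outside a compact set, the functions $h\mapsto v(g*h)/v(g)$ are $p$-harmonic in $B_1(0)$ and bounded there independently of $g$. By (P2), their gradients at $h=0$ are bounded independently of $g$. These gradients are $\nabla v(g)/v(g)=-\nabla u(g)/(p-1)$, and (iii) follows.
\end{proof}

\section{The interior gradient estimate}\label{sec:gradient}

The following pointwise lemma turns the qualitative bound (iii) into a uniform one.

\begin{lemma}\label{lem:max}
Let $u$ be a smooth solution of $\cM(u)=0$ in an open set where $\nabla u\ne0$. Put $W=|\nabla u|$, $\tau=Tu$ and $F=\frac12(W^2+\tau^2)$, and let $\delta>0$. Then:
\begin{enumerate}
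\item[(a)] the functions $\pm\tau-\delta u$ have no local maximum;
\item[(b)] at a local maximum of $F-\delta u$ we have $W^2\le\max\{\tau^2,4(Q-1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL$ be the linearization \eqref{linearized} at $u$. Recall that $\cL\phi\le0$ at a local maximum of $\phi$. We differentiate the equation along $T$ and $\widehat E_k$, which commute with the frame, and we use \eqref{rules}. This gives
\begin{equation}\label{kernel}
\cL\tau=0,\qquad\cL(\widehat E_ku)=0,\qquad\cL u=-W^2 .
\end{equation}
Thus $\cL(\pm\tau-\delta u)=\delta W^2>0$, which proves (a).

For (b) we apply $\cL$ to each component of $\nabla u=(\widehat E_ku)_k+\tau Jz$. The gradient of $(Jz)_k$ is the $k$-th row of $J$, which is constant. So \eqref{kernel} and the product rule give
\[
\cL(\nabla u)=J\left(\tau b+2A\nabla\tau\right).
\]
We take the scalar product with $\nabla u=W\nu$. Since $J$ is skew-symmetric, $J\nu\perp\nu$, and so $AJ\nu=PJ\nu=J\nu$. Moreover $(D^2u)\nu=\nabla W$, whence $(D^2u+(D^2u)^{\mathsf T})\nu=2\nabla W+\tau J\nu$ by \eqref{commutation}. Inserting the expression of $b$ we obtain
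\begin{equation}\label{bochner}
\scal{\nabla u}{\cL(\nabla u)}=(2-p)\left(2\tau\scal{J\nu}{\nabla W}+\tau^2|J\nu|^2\right)-2W\eta,\qquad\eta:=\scal{J\nu}{\nabla\tau}.
\end{equation}
By the product rule again, with the Frobenius norm on matrices,
\begin{equation}\label{LF}
\cL F=|A^{1/2}D^2u|^2+\scal{A\nabla\tau}{\nabla\tau}+\scal{\nabla u}{\cL(\nabla u)}.
\end{equation}
The first two terms are bounded below as follows. By the equation, the Cauchy--Schwarz inequality and $\tr A\le Q-1$,
\[
W^4=\left(\tr(AD^2u)\right)^2\le(Q-1)\,|A^{1/2}D^2u|^2 .
\]
Since $J\nu\perp\nu$ and $|J\nu|\le1$, we also have $\scal{A\nabla\tau}{\nabla\tau}\ge|P\nabla\tau|^2\ge\eta^2$.

Now consider a local maximum of $F-\delta u$. We may assume that $|\tau|\le W$ there, since otherwise (b) holds. At this point $W\nabla W+\tau\nabla\tau=\delta\nabla u$, and the scalar product with $J\nu$ gives $\scal{J\nu}{\nabla W}=-\tau\eta/W$. Therefore \eqref{bochner} yields
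\[
\scal{\nabla u}{\cL(\nabla u)}\ge-2\left(W+(2-p)\frac{\tau^2}W\right)|\eta|\ge-4W|\eta| .
\]
Combining these inequalities with \eqref{kernel} and \eqref{LF}, we find
\[
0\ge\cL(F-\delta u)\ge\cL F\ge\frac{W^4}{Q-1}+\eta^2-4W|\eta|\ge\frac{W^4}{Q-1}-4W^2 .
\]
Hence $W^2\le4(Q-1)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Let $u=u^\eps_p$ be the function given by Proposition \ref{prop:potential}. Only \eqref{gradient} remains to be shown. We use the notation of Lemma \ref{lem:max}. Since $\eps|\tau|\le W$, the functions $\tau$ and $F$ are bounded, and they vanish where $\nabla u=0$. Since $u\to\infty$ at infinity, $\pm\tau-\delta u$ and $F-\delta u$ attain their maxima on $\overline\Omega$ for every $\delta>0$.

By Lemma \ref{lem:max}(a), a maximum point of $\pm\tau-\delta u$ either lies on $\partial\Omega$ or is a critical point of $u$. In both cases $|\tau|\le M$ there. As $u\ge0$, it follows that $\pm\tau-\delta u\le M$ in $\overline\Omega$. Letting $\delta\to0$ we get $|\tau|\le M$ in $\overline\Omega$.

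At a maximum point of $F-\delta u$ there are three possibilities. If it lies on $\partial\Omega$, then $2F\le M^2$. If it is a critical point of $u$, then $F=0$. Otherwise Lemma \ref{lem:max}(b) gives $2F\le\max\{M^2,4(Q-1)\}+M^2$. In every case $2F\le C^2$ at that point, so $F-\delta u\le C^2/2$ in $\overline\Omega$. Letting $\delta\to0$ we obtain \eqref{gradient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $p_k\downarrow1$. Let $\eps_k=\eps$ if $\eps>0$, and $\eps_k=1/k$ if $\eps=0$. Extend $u_k=u^{\eps_k}_{p_k}$ by zero to $\Omega^c$. By \eqref{gradient} we have $|\nabla_1u_k|\le C$ a.e., so the functions $u_k$ are $C$-Lipschitz for $d_1$. A subsequence converges locally uniformly to a function $u=u^\eps\ge0$, which is $C$-Lipschitz for $d_1$ and vanishes on $\Omega^c$. In the limit \eqref{growth-p} becomes \eqref{growth}, which implies \eqref{trapping} and properness. It remains to check \eqref{minimality}.

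The gradients $\nabla_{\eps_k}u_k$ are bounded, so they converge weakly$^*$ in $L^\infty(\Omega)$ to $\nabla_\eps u$. Along a further subsequence we also have weak$^*$ limits
\[
\xi_k:=|\nabla_{\eps_k}u_k|^{p_k-2}\nabla_{\eps_k}u_k\rightharpoonup\xi,\qquad\mu_k:=|\nabla_{\eps_k}u_k|^{p_k}\rightharpoonup\mu .
\]
Here $|\xi|\le1$, because $|\xi_k|\le C^{p_k-1}$. Passing to the limit in ${\rm div}_{\eps_k}\xi_k=\mu_k$ we get
\begin{equation}\label{calibration}
\int_\Omega\scal{\xi}{\nabla_\eps\varphi}+\mu\varphi=0
\end{equation}
for $\varphi\in C^\infty_c(\Omega)$. The identity extends to $d_\eps$-Lipschitz functions $\varphi$ with compact support in $\Omega$. Indeed, one can approximate $\varphi$ by the mollifications $g\mapsto\int\omega_\delta(h)\varphi(h*g)\,dh$, which commute with the fields $E_i$.

We claim that
\begin{equation}\label{claim}
\mu=\scal{\xi}{\nabla_\eps u}=|\nabla_\eps u|\quad\text{a.e. in }\Omega .
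\end{equation}
Let $\varphi\in C^\infty_c(\Omega)$ and test the equation for $u_k$ with $\varphi u_k$. Since $\scal{\xi_k}{\nabla_{\eps_k}u_k}=\mu_k$ and $u_k\to u$ locally uniformly, in the limit we find
\[
\int_\Omega\varphi\mu+u\scal{\xi}{\nabla_\eps\varphi}+\mu\varphi u=0 .
\]
Comparing this with \eqref{calibration} for the test function $\varphi u$ gives $\mu=\scal{\xi}{\nabla_\eps u}\le|\nabla_\eps u|$. On the other hand, Young's inequality gives $|\nabla_{\eps_k}u_k|\le\mu_k+p_k-1$. Hence $|\nabla_\eps u|\le\mu$ by weak lower semicontinuity, and \eqref{claim} is proved.

Finally, let $w$ and $K$ be as in Definition \ref{def:weak}. Taking $\varphi=w-u$ in \eqref{calibration} and using \eqref{claim}, we obtain
\[
\int_K(u-w)|\nabla_\eps u|=\int_K\scal{\xi}{\nabla_\eps w-\nabla_\eps u}\le\int_K|\nabla_\eps w|-|\nabla_\eps u| ,
\]
which is \eqref{minimality}.
\end{proof}

We conclude with the optimality of the power $\eps^2$, which plays no role in the proofs above. We use one more known result: on a connected noncompact Riemannian manifold there is at most one proper weak solution of the IMCF with a given bounded initial set \cite[Theorem 2.2]{HI}.

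\begin{proof}[Proof of Proposition \ref{prop:sharp}]
By uniqueness it suffices to consider the solution $u^\eps$ constructed above. We write $\cM_{p,\eps}$ for $\cM$, and we set $U=(Q-1)\log\|g\|=\frac{Q-1}2\log\rho_0$. We will build a local subsolution near the equator $\{|z|=1,\ t=0\}$ of the unit sphere.

Formulas \eqref{norms}, \eqref{trace} and \eqref{radial} remain valid for $\eps=0$ where $z\ne0$. Take $p=1$ and $c=0$ in them. If $\eps=0$ or $t=0$, then $\nu_{2n+1}=0$, $\zeta\perp\nu$ and $|\nabla\rho_0|^2=4|z|^2$. At such points $S=2m|z|^2+16\eps^2$, and so
\[
\cM_{1,\eps}(U)=8(Q-1)\,\eps^2/\rho_0^2 .
\]
Where $\nabla_0w\ne0$, the quantity $\cM_{1,\eps}(w)$ is a smooth function of $\eps^2$ and of the $2$-jet of $w$. Thus for every fixed smooth $\psi$, locally uniformly in $\{z\ne0\}$,
\begin{equation}\label{expansion}
\cM_{1,\eps}(U+\eps^2\psi)=\eps^2(f+\cL_0\psi)+O(\eps^4).
\end{equation}
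Here $\cL_0$ is the linearization of $\cM_{1,0}$ at $U$, and $f$ is a smooth function, independent of $\psi$, which equals $8(Q-1)$ on the equator. Fix $\sigma>0$ so small that $z\ne0$ and $f\ge2$ on the compact set $K=\{0\le U\le\sigma,\ |t|\le\sigma\}$.

Let $\chi=t^2+\lambda U$ with $\lambda>0$, so that $\chi\ge t^2$ on $K$. For $\cL_0$ we have $A=P$ and $A\nabla_0U=0$. Hence \eqref{rules} gives $\cL_0U=-|\nabla_0U|^2<0$ and
\[
\cL_0(\chi^2)\le2\chi\left(\cL_0(t^2)-\lambda|\nabla_0U|^2+4|\nabla_0t|^2\right)\le0\quad\text{on }K,
\]
provided that $\lambda$ is fixed large enough. Choose $\delta>0$ with $\delta|\nabla_0U|^2\le1$ on $K$, and set $\psi=\delta U-\Lambda\chi^2$ with $\Lambda>0$. Then $f+\cL_0\psi\ge1$ on $K$, and $\psi\le0$ on $\{U=0\}$. On the rest of $\partial K$ we have $\chi\ge\min\{\sigma^2,\lambda\sigma\}$. So we can fix $\Lambda$ such that $\psi\le-6(Q-1)$ there.

By \eqref{expansion} there is $\eps_0>0$ such that, for $0<\eps<\eps_0$, the function $U+\eps^2\psi$ has nonvanishing gradient and $\cM_{1,\eps}(U+\eps^2\psi)>0$ on $K$. Fix such an $\eps$. For $p$ close to $1$, the function $w=U+\eps^2\psi-(p-1)\sigma$ still satisfies $\cM_{p,\eps}(w)>0$ on $K$. On $\{U=0\}$ we have $w\le0=u^\eps_p$. On the rest of $\partial K$, the lower bound in \eqref{growth-p} with $\bar R=1$ gives
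\[
u^\eps_p\ge U-(p-1)\sigma-6(Q-1)\eps^2\ge w .
\]
By \eqref{substitution} and (P1), $u^\eps_p\ge w$ in $K$. Letting $p\to1$ we get $u^\eps\ge U+\eps^2\psi$ in $K$.

On $\{t=0\}$ we have $\psi=\delta U-\Lambda\lambda^2U^2$, which is positive for small $U>0$. We take such a point of $K$ as $\bar g$, and we set $c_0=\psi(\bar g)$.
\end{proof}

\end{document}
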